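\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\glob}{\mathrm{glob}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Symmetries of free partition quantum spaces]{Quantum symmetries of free partition quantum spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Weber showed that every free easy quantum group is the quantum symmetry group of a partition quantum space of two vectors, and that one vector is enough if its category of partitions is blockstable. We give a short and self-contained proof of this theorem. It uses positivity in $C^*$-algebras and one family of $2\times2$ matrices. No fusion rules are needed, and a single argument covers the twelve families of the classification. We also show that one vector can be enough without blockstability, contrary to a conjecture of Jung and Weber.
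\end{abstract}

\maketitle

\section{Introduction}

A group of matrices acts on the set of first columns of its elements. This set may have more symmetries than the group provides, and one then needs further columns to recover the group. The same problem arises for the compact matrix quantum groups of S.L.~Woronowicz \cite{Wor}, where the set of columns becomes a non-commutative $C^*$-algebra.

S.~Jung and M.~Weber \cite{JW} (see also \cite{Jung}) studied this problem for the easy quantum groups of T.~Banica and R.~Speicher \cite{BS}, in the unitary setting of P.~Tarrago and M.~Weber \cite{TW1,TW2}. To a set $\Pi$ of two-coloured partitions they attach a \emph{partition quantum space} $X_{N,d}(\Pi)$, modelled on $d$ columns of the easy quantum group $G_N(\Pi)$. Their main theorem says that in the free case $G_N(\Pi)$ is the quantum symmetry group of $X_{N,2}(\Pi)$, and even of $X_{N,1}(\Pi)$ if $\Pi$ generates a blockstable category.

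Let a quantum group with fundamental matrix $v$ act on $X_{N,d}(\Pi)$. One sees quickly that $v$ satisfies those relations of $G_N(\Pi)$ which involve at most $d$ columns. The work lies in two questions.

\begin{quest}\label{q:unitary}
Why is $v$ unitary, even for $d=1$?
\end{quest}

\begin{quest}\label{q:columns}
Why does $v$ satisfy the relations involving more than $d$ columns?
\end{quest}

In \cite{JW}, the answer to Question \ref{q:unitary} rests on the fusion rules from \cite{FW}. They give the dimensions of two spaces of coefficients of $O_2^+$ and $B_3^+$, hence two linear independence statements, and these enter two separate computations (Lemmata 7.3--7.5, 7.7 and 7.8 there). We replace all of this by one representation in $2\times2$ matrices. Question \ref{q:columns} is treated in \cite{JW} family by family, and two of the twelve families are written out. We answer it for all families at once. A sum of squares shows that only the labelings which are constant on blocks matter, and each of these can be changed into a constant labeling.

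Let us name the sources of our ingredients. The evaluation at permutations in Lemma \ref{lem:columns} is taken from \cite[Section 6]{JW}, and Case (b) of Lemma \ref{lem:unitary} is a shortened form of \cite[Lemma 7.1]{JW}. Changing the labels of singletons and pairs also occurs in the two families worked out there. Off-diagonal $2\times2$ models go back to J.~Bichon and M.~Dubois-Violette \cite{BDV}, and T.~Banica used them to show that quantum groups acting on the free spheres are unitary \cite[Lemma 5.4 and Proposition 5.5]{Ban1}. We add a diagonal term to this model in order to cover singletons. The term reflects the splitting behind S.~Raum's isomorphism $B_N^+\cong O_{N-1}^+$ \cite{Raum}. No result from these works is assumed in our proofs. Numbers of statements in \cite{JW} refer to the arXiv version.

\section{Main results}

Let $\Pi$ be one of the sets in Table \ref{table}. By \cite{TW1}, these sets generate all categories of non-crossing two-coloured partitions. We prove \cite[Theorem 7.10]{JW} in the following form.

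\begin{thm*}[see Theorem \ref{thm:main}]
Let $1\le d\le N$. Then $G_N(\Pi)$ is the quantum symmetry group of $X_{N,d}(\Pi)$ in each of the following situations:
\begin{itemize}
\item[(i)] $d\ge2$,
\item[(ii)] $d=1$, and $\langle\Pi\rangle$ is blockstable or $N=1$.
\end{itemize}
\end{thm*}

It is conjectured in \cite[Section 2]{JW} that $d=1$ works only for blockstable categories. Our lemmata show that this is not so.

\begin{prop*}[see Proposition \ref{prop:counter}]
For the family $\mathcal O_\glob(k)$, one vector suffices for every even $k$, although the category is not blockstable for $k\ne2$.
\end{prop*}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and use the minimal tensor product. For a matrix $y=(y_{ij})$ over a unital $C^*$-algebra we put $\bar y=(y_{ij}^*)$ and $y^T=(y_{ji})$.

\subsection{Partitions and labelings}

A \emph{partition} $p$ on $n$ points is a decomposition of $[n]$ into \emph{blocks}, together with colours $\omega=(\omega_1,\dots,\omega_n)\in\{1,*\}^n$. We draw $1$ as $\circ$ (white) and $*$ as $\bullet$ (black). The tensor product $p\otimes q$ places $q$ to the right of $p$. An \emph{interval} is a block of consecutive points. Every non-empty non-crossing partition has an interval.

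A labeling $\gamma\in[N]^n$ is \emph{valid} if it is constant on every block. We put $\delta_p(\gamma)=1$ if $\gamma$ is valid and $\delta_p(\gamma)=0$ otherwise, and $\xi_p$ denotes the column vector with entries $\delta_p(\gamma)$.

\begin{notation}
We write $b_m$ and $\bar b_m$ for a single block of $m$ white or $m$ black points, respectively, and we put $q_m=b_m\otimes\bar b_m$. We write $h_1$ and $h_*$ for a single block coloured $\circ\circ\bullet\,\bullet$ or $\circ\bullet\circ\,\bullet$, respectively.
\end{notation}

Throughout, $\Pi$ is a set of partitions containing the two pairs coloured $\circ\,\bullet$ and $\bullet\,\circ$.

\subsection{Easy quantum groups and partition quantum spaces}

Let $y$ be an $N\times d$ matrix over a unital $C^*$-algebra. Let $y^{\otimes\omega}$ be the matrix with entries $y^{\omega_1}_{t_1\gamma_1}\cdots y^{\omega_n}_{t_n\gamma_n}$, where $t\in[N]^n$ and $\gamma\in[d]^n$. The entries of the row vector $\xi_p^Ty^{\otimes\omega}$ are
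\[
F_p(y,\gamma):=\sum_{t\in[N]^n}\delta_p(t)\,y^{\omega_1}_{t_1\gamma_1}\cdots y^{\omega_n}_{t_n\gamma_n}.
\]

\begin{defn}\label{def:objects}
Let $1\le d\le N$.
\begin{itemize}
\item[(i)] $C(G_N(\Pi))$ is the universal unital $C^*$-algebra generated by the entries of an $N\times N$ matrix $u$ such that $u$ and $\bar u$ are unitary and $u^{\otimes\omega}\xi_p=\xi_p$ for all $p\in\Pi$.
\item[(ii)] $C(X_{N,d}(\Pi))$ is the universal unital $C^*$-algebra generated by the entries of an $N\times d$ matrix $x$ such that $F_p(x,\gamma)=\delta_p(\gamma)$ for all $p\in\Pi$ and $\gamma\in[d]^n$. For $d=1$ we write $x_i=x_{i1}$.
\end{itemize}
\end{defn}

These are the definitions of \cite{JW} for partitions on lower points. The only other partitions in the sets considered there are the upper copies of the two mixed pairs. In (ii) they repeat the relations of the lower copies, and in (i) they are accounted for by unitarity.

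If $u$ and $\bar u$ are unitary, so is $u^{\otimes\omega}$, being a product of copies of $u$ and $\bar u$ on different tensor legs. Taking adjoints, we then have
\begin{equation}\label{eq:flip}
u^{\otimes\omega}\xi_p=\xi_p\quad\Longleftrightarrow\quad\xi_p^Tu^{\otimes\omega}=\xi_p^T.
\end{equation}

\subsection{Quantum symmetry groups}

A \emph{compact matrix quantum group} $G$ is given by a unital $C^*$-algebra $C(G)$ generated by the entries of an $N\times N$ matrix $v$, such that $v$ and $\bar v$ are invertible and $v_{ij}\mapsto\sum_kv_{ik}\otimes v_{kj}$ defines a $^*$-homomorphism. The easy quantum groups $G_N(\Pi)$ are examples. Note that $v$ is not assumed to be unitary.

\begin{defn}
We say that $G$ \emph{acts} on $X_{N,d}(\Pi)$ if both
\[
\alpha(x_{ij})=\sum_kv_{ik}\otimes x_{kj}\qquad\text{and}\qquad\beta(x_{ij})=\sum_kv_{ki}\otimes x_{kj}
\]
define unital $^*$-homomorphisms $C(X_{N,d}(\Pi))\to C(G)\otimes C(X_{N,d}(\Pi))$. We call $G_N(\Pi)$ the \emph{quantum symmetry group} of $X_{N,d}(\Pi)$ if it acts and if, for every $G$ that acts, $u_{ij}\mapsto v_{ij}$ defines a $^*$-homomorphism $C(G_N(\Pi))\to C(G)$.
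\end{defn}

\section{Actions on partition quantum spaces}

\begin{lem}\label{lem:acts}
$G_N(\Pi)$ acts on $X_{N,d}(\Pi)$.
\end{lem}

\begin{proof}
Let $a$ be $u$ or $u^T$. By \eqref{eq:flip}, $F_p(a,t)=\delta_p(t)$ for all $p\in\Pi$ and $t\in[N]^n$. Hence $y_{ij}=\sum_ka_{ik}\otimes x_{kj}$ satisfies
\[
F_p(y,\gamma)=\sum_{t}F_p(a,t)\otimes x^{\omega_1}_{t_1\gamma_1}\cdots x^{\omega_n}_{t_n\gamma_n}=1\otimes F_p(x,\gamma)=\delta_p(\gamma).\qedhere
\]
\end{proof}

\begin{notation}
From now on, $G$ is any compact matrix quantum group acting on $X_{N,d}(\Pi)$, and $v$ is its matrix. For $m\ge1$ we put
\[
s^{(m)}_j=\sum_{t=1}^N(v_{tj})^m.
\]
\end{notation}

\begin{lem}\label{lem:columns}
For every injective $\sigma:[d]\to[N]$, both $x_{ij}\mapsto v_{i\sigma(j)}$ and $x_{ij}\mapsto v_{\sigma(j)i}$ define unital $^*$-homomorphisms. Hence
\[
F_p(v,\gamma)=F_p(v^T,\gamma)=\delta_p(\gamma)
\]
for all $p\in\Pi$ and all $\gamma\in[N]^n$ with at most $d$ different entries.
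\end{lem}

\begin{proof}
Since $\delta_p(\sigma\circ\gamma)=\delta_p(\gamma)$, the scalars $\delta_{i\sigma(j)}$ satisfy the relations of the $x_{ij}$. They define a character $\chi$, and the two maps are $(\id\otimes\chi)\alpha$ and $(\id\otimes\chi)\beta$. Any labeling with at most $d$ different entries has the form $\sigma\circ\gamma'$ with $\gamma'\in[d]^n$.
\end{proof}

\section{The free case}

We begin with two lemmata, which answer Questions \ref{q:unitary} and \ref{q:columns}.

\begin{lem}\label{lem:unitary}
The matrices $v$ and $\bar v$ are unitary in each of the following cases.
\begin{itemize}
\item[(a)] $d\ge2$ or $N=1$.
\item[(b)] $\Pi$ contains $h_1$ or $h_*$.
\item[(c)] The partitions in $\Pi$ are non-crossing with blocks of size at most two, and $b_1\in\Pi$ if any of them has a singleton.
\end{itemize}
\end{lem}

\begin{proof}
Put $M=\bar v^*\bar v-1$, that is, $M_{ij}=\sum_tv_{ti}v_{tj}^*-\delta_{ij}$. It suffices to show $M=0$. Indeed, the same argument with $\alpha$ and $\beta$ exchanged then gives $vv^*=1$, and $v$ and $\bar v$ are invertible.

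\emph{Case (a).} This is Lemma \ref{lem:columns} for the pair $\circ\,\bullet$. The same lemma gives $M_{ii}=0$ in all cases. Let now $d=1<N$.

\emph{Case (b).} Let $h_\eps\in\Pi$, where $\eps\in\{1,*\}$, and let $y_1,\dots,y_N$ be a row of $v$. By Lemma \ref{lem:columns} we have $\sum_iy_iy_i^*=\sum_iy_i^*y_i=1$ and $\sum_i(y_iy_i^\eps)(y_iy_i^\eps)^*=1$. The first two relations give
\[
\sum_{i,k}(y_iy_k^\eps)(y_iy_k^\eps)^*=1.
\]
Subtracting the third, we find $y_iy_k^\eps=0$ for $i\ne k$. So for $i\ne j$,
\[
y_iy_j^*=\sum_k(y_iy_k^\eps)(y_jy_k^\eps)^*=0.
\]
Summing over the rows yields $M_{ij}=0$.

\emph{Case (c).} Applying $\alpha$ to $\sum_tx_tx_t^*=1$ gives
\begin{equation}\label{eq:M}
\sum_{i,j}M_{ij}\otimes x_ix_j^*=0.
\end{equation}
Put $c=\frac1N(1,\dots,1)^T$ if $b_1\in\Pi$, and $c=0$ otherwise. If $b_1\in\Pi$, all rows and columns of $v$ sum to $1$ by Lemma \ref{lem:columns}. So in either case $Mc=0$ and $c^TM=0$.

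For $z\in\C^N$ with $z\perp c$ and $\|z\|^2=1-\|c\|^2>0$, consider the self-adjoint matrices
\[
y_i=\begin{pmatrix}c_i&z_i\\ \bar z_i&c_i\end{pmatrix}.
\]
We have $\sum_iy_i^2=1$, and also $\sum_iy_i=1$ if $b_1\in\Pi$. Removing intervals one after another, we get $F_p(y,(1,\dots,1))=1$ for all $p\in\Pi$. Thus $x_i\mapsto y_i$ is a representation of $C(X_{N,1}(\Pi))$.

The upper left entry of $y_iy_j^*$ is $c_ic_j+z_i\bar z_j$, so \eqref{eq:M} gives
\[
\sum_{i,j}M_{ij}z_i\bar z_j=0.
\]
By scaling, this holds for all $z\perp c$. Since $Mc=0$ and $c^TM=0$, it holds for all $z\in\C^N$. Polarization gives $M=0$.
\end{proof}

\begin{lem}\label{lem:labels}
Assume that $v$ and $\bar v$ are unitary, and let $p\in\Pi$. Suppose that every block of $p$, with at most one exception, is an interval of the form $b_m$ or $\bar b_m$ for which $s_j^{(m)}$ does not depend on $j$. Then $v^{\otimes\omega}\xi_p=\xi_p$.
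\end{lem}

\begin{proof}
Let $\gamma$ be valid. In $F_p(v,\gamma)$, the summation index of an interval $b_m$ or $\bar b_m$ with label $j$ occurs only in $m$ adjacent factors. Summing over it produces the factor $s_j^{(m)}$ or its adjoint. So we may change the labels of all blocks but one without changing $F_p(v,\gamma)$. We make $\gamma$ constant in this way, and Lemma \ref{lem:columns} gives $F_p(v,\gamma)=1$.

Since $v^{\otimes\omega}$ is unitary,
\[
\sum_{\gamma\in[N]^n}F_p(v,\gamma)F_p(v,\gamma)^*=\xi_p^Tv^{\otimes\omega}(v^{\otimes\omega})^*\xi_p=\xi_p^T\xi_p,
\]
which is the number of valid labelings. The valid labelings already contribute this amount, so $F_p(v,\gamma)=0$ for all others. Hence $\xi_p^Tv^{\otimes\omega}=\xi_p^T$, and \eqref{eq:flip} applies.
\end{proof}

We turn to the sets $\Pi$ of the theorem. They involve the partitions
\[
\pi_l=\circ^l\,\underline\circ\,\bullet^l\,\underline\bullet\,,\qquad
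\rho_0=\circ\,\underline\bullet\,\circ\,\underline\bullet\,,\qquad
\rho_r=\circ^{r+1}\,\underline\bullet\,\bullet^{r-1}\,\underline\bullet\quad(r\ge1).
\]
Here exponents denote repetition, the two underlined points form a block, and all other points are singletons.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Family & $\Pi$ without the mixed pairs & Conditions on $k,l\in\N_0$\\
\hline
$\mathcal O_\loc$ & none & \\
$\mathcal H'_\loc$ & $h_*$ & \\
$\mathcal H_\loc(k,l)$ & $b_k,\ q_l,\ h_1$ & $k,l\notin\{1,2\}$, $l\mid k$\\
$\mathcal S_\loc(k,l)$ & $b_1^{\otimes k},\ \pi_l,\ h_*,\ q_1$ & $k,l\ne1$, $l\mid k$\\
$\mathcal B_\loc(k,l)$ & $b_1^{\otimes k},\ \pi_l,\ q_1$ & $l\mid k$\\
$\mathcal B'_\loc(k,l,0)$ & $b_1^{\otimes k},\ \pi_l,\ \rho_0,\ q_1$ & $k,l\ne1$, $l\mid k$\\
$\mathcal B'_\loc(k,l,l/2)$ & $b_1^{\otimes k},\ \pi_l,\ \rho_{l/2},\ \pi_1,\ q_1$ & $l\ge4$ even, $l\mid k$\\
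\hline
$\mathcal O_\glob(k)$ & $b_2^{\otimes k/2},\ q_2$ & $k$ even\\
$\mathcal H_\glob(k)$ & $b_k,\ h_*,\ q_2$ & $k$ even\\
$\mathcal S_\glob(k)$ & $b_1^{\otimes k},\ h_*,\ q_1,\ q_2$ & \\
$\mathcal B_\glob(k)$ & $b_1^{\otimes k},\ q_1,\ q_2$ & $k$ even\\
$\mathcal B'_\glob(k)$ & $b_1^{\otimes k},\ \pi_1,\ q_1,\ q_2$ & \\
\hline
\end{tabular}
\medskip
\caption{The sets $\Pi$ of \cite[Table 1]{JW}. Empty partitions impose no relation and are ignored.}
\label{table}
\end{table}

The category $\langle\Pi\rangle$ consists of all partitions, on an upper and a lower row, obtained from $\Pi$, the identity partitions and the mixed pairs by tensor product, composition and involution. It is \emph{blockstable} if it contains every block of each of its elements.

\begin{lem}\label{lem:blockstable}
Let $\Pi$ be from Table \ref{table}, with $\langle\Pi\rangle$ blockstable. If singletons occur in $\Pi$, then $b_1\in\Pi$. If $q_m\in\Pi$ with $m\ge1$, then $b_m\in\Pi$, or else $m=2$ and $b_1\in\Pi$.
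\end{lem}

\begin{proof}
There is nothing to prove for the first two families. For the others, count white minus black points, with opposite signs on the upper row. This count is additive under tensor product and composition, it changes sign under involution, and it is $0$ or $k$ on the generators. Now $q_m\in\Pi$ implies $b_m\in\langle\Pi\rangle$, so $k\mid m$.

If singletons occur, then $q_1\in\Pi$, so $k=1$ and $b_1\in\Pi$. In these families $m\le2$. In the remaining ones the table gives $m\mid k$, so $k=m$ and $b_m\in\Pi$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Pi$ be from Table \ref{table} and $1\le d\le N$. If $d\ge2$, or $N=1$, or $\langle\Pi\rangle$ is blockstable, then $G_N(\Pi)$ is the quantum symmetry group of $X_{N,d}(\Pi)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:acts}, it remains to show that $v$ satisfies the relations of Definition \ref{def:objects}(i).

\emph{Step 1: $v$ and $\bar v$ are unitary.} If Case (a) of Lemma \ref{lem:unitary} does not apply, then $\langle\Pi\rangle$ is blockstable. The families of type $\mathcal H$ and $\mathcal S$ fall under Case (b). Those of type $\mathcal O$ and $\mathcal B$ fall under Case (c), by Lemma \ref{lem:blockstable}.

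\emph{Step 2: If $q_m\in\Pi$, then $s_j:=s_j^{(m)}$ does not depend on $j$.} This is trivial for $N=1$. For $d\ge2$, Lemma \ref{lem:columns} applied to $q_m$ gives $s_is_j^*=1$ for all $i,j$. Hence $(s_i-s_j)(s_i-s_j)^*=0$.

Let $d=1$ and let $\langle\Pi\rangle$ be blockstable. If $b_m\in\Pi$, then $s_j=1$ by Lemma \ref{lem:columns}. Otherwise $m=2$ and $b_1\in\Pi$, by Lemma \ref{lem:blockstable}. Put $s=\sum_tx_t^2$. The relation of $q_2$ reads $ss^*=1$, so
\begin{equation}\label{eq:s}
\sum_t(x_t-sx_t^*)(x_t-sx_t^*)^*=1-ss^*=0.
\end{equation}
Thus $x_t=sx_t^*$. Summing over $t$ and using $\sum_tx_t=1$, we get $s=1$. The homomorphism $x_t\mapsto v_{tj}$ now gives $s_j=1$.

\emph{Step 3: The relations of all $p\in\Pi$ hold.} In each partition of the table, all blocks but at most one are intervals $b_m$ or $\bar b_m$ with $q_m\in\Pi$. This is clear for the one-block partitions and for $q_m$ itself. The partitions $b_1^{\otimes k}$, $\pi_l$ and $\rho_r$ consist of singletons and at most one pair, and they only appear together with $q_1$. The partition $b_2^{\otimes k/2}$ only appears together with $q_2$. So Lemma \ref{lem:labels} applies to every $p\in\Pi$.
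\end{proof}

\section{Further remarks and an open question}

The following statement is not needed for Theorem \ref{thm:main}. It answers the second part of \cite[Question 8.3]{JW} in the negative.

\begin{prop}\label{prop:counter}
Let $\Pi$ be the set $\mathcal O_\glob(k)$ for some even $k\ge0$. Then $G_N(\Pi)$ is the quantum symmetry group of $X_{N,1}(\Pi)$ for all $N$. For $k\ne2$, the category $\langle\Pi\rangle$ is not blockstable.
\end{prop}

\begin{proof}
The last assertion follows from Lemma \ref{lem:blockstable}. By Lemma \ref{lem:unitary}(c), $v$ and $\bar v$ are unitary. In view of Lemmata \ref{lem:acts} and \ref{lem:labels}, we only have to show that $s_j:=s_j^{(2)}$ does not depend on $j$.

Equation \eqref{eq:s} uses only $q_2$ and the mixed pairs. So $x_t=sx_t^*$, and hence $v_{tj}=s_jv_{tj}^*$. Let $i\ne j$. The real unit vector $(e_i+e_j)/\sqrt2$ satisfies the relations of $X_{N,1}(\Pi)$ and defines a character $\chi$. Applying $(\id\otimes\chi)\alpha$ to $x_t=sx_t^*$, and writing $s'$ for the image of $s$, we get
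\[
s_iv_{ti}^*+s_jv_{tj}^*=v_{ti}+v_{tj}=s'(v_{ti}^*+v_{tj}^*).
\]
Multiply by $v_{ti}$ from the right and sum over $t$. Since $v^*v=1$, this gives $s_i=s'$. In the same way, $s_j=s'$.
\end{proof}

\begin{rem}
The case $k=0$ is close to a known result. Among the quantum subgroups of $U_N^+$, the largest one acting on the sphere with relations $x_ix_j^*=x_i^*x_j$ is $\mathbb TO_N^+$; see \cite{BB} and \cite[Theorem 3.3]{Ban2}.
\end{rem}

\begin{quest}
For which non-blockstable families of type $\mathcal B$ is one vector enough?
\end{quest}

By Lemma \ref{lem:labels}, it would suffice to show that $v$ and $\bar v$ are unitary and that $s_j^{(m)}$ does not depend on $j$ whenever $q_m\in\Pi$.

\end{document}
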